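\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\WR}{\mathcal{WR}}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\sU}{\mathscr U}
\newcommand{\BB}{\mathbb B}
\newcommand{\MM}{\mathbb M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\acts}{\curvearrowright}

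\begin{document}

\title{Quantum W$^*$-superrigidity for groups with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A countable group $G$ is \emph{quantum W$^*$-superrigid} if every compact quantum group with von Neumann algebra $\LL(G)$ is isomorphic to the dual of $G$. We give the first ICC groups with Kazhdan's property (T) that are quantum W$^*$-superrigid, and show that there are $2^{\aleph_0}$ of them. This follows from a classification theorem. For a large class of wreath-like products $G$ with property (T), the locally compact quantum group structures on $\LL(G)$ correspond, up to isomorphism, to the $\Aut(G)$-orbits of finite subgroups of $G$ equipped with a nondegenerate $2$-cohomology class.
\end{abstract}

\section{Introduction}

Let $G$ be a countable group, and let $\LL(G)$ be the von Neumann algebra generated by its left regular representation $(u_g)_{g\in G}$. This algebra is a II$_1$ factor exactly when $G$ is infinite and all its nontrivial conjugacy classes are infinite (ICC). It carries the comultiplication $\Delta_G(u_g)=u_g\otimes u_g$, from which the $u_g$ are recovered as the nonzero solutions of $\Delta_G(x)=x\otimes x$. To ask how much $\LL(G)$ remembers about $G$ is therefore to ask how many comultiplications this algebra admits.

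A group $G$ is \emph{W$^*$-superrigid} if $\LL(G)\cong\LL(H)$ forces $G\cong H$ for every group $H$. Ioana, Popa and Vaes \cite{IPV} found the first ICC examples, by means of Popa's deformation/rigidity theory. Connes \cite{Co82} had conjectured that ICC groups with Kazhdan's property (T) are determined by their factors. The first W$^*$-superrigid groups with property (T) were the wreath-like products of Chifan, Ioana, Osin and Sun \cite{CIOS}. In 2026 the general conjecture was disproved by OpenAI and by Zhou (see \cite{Zh26}), while OpenAI \cite{OAI} announced a proof for property (T) lattices over local fields of characteristic zero. Rigidity is also known in the presence of scalar $2$-cocycles \cite{DV24,OAI}. In all these results, the algebra that is compared with $\LL(G)$ comes from a group.

Groups account only for the cocommutative comultiplications. Donvil and Vaes \cite{DV25} call $G$ \emph{quantum W$^*$-superrigid} if every compact quantum group $(N,\Delta)$ with $N\cong\LL(G)$ is isomorphic to $(\LL(G),\Delta_G)$. They showed that this is much more demanding: most known families of W$^*$-superrigid groups fail it. They also constructed quantum W$^*$-superrigid examples, as crossed products by co-induced left-right Bernoulli actions. Such crossed products do not have property (T). The quantum version of Connes' question was thus left, to our knowledge, without a single positive instance.

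\begin{prob}\label{problem}
Is there a quantum W$^*$-superrigid ICC group with property (T)?
\end{prob}

We answer this question affirmatively. In fact, for a large class of property (T) groups we list all quantum group structures on $\LL(G)$. The statement requires two definitions.

\begin{defn}[\cite{CIOS}]
Let $A$ and $B$ be groups and let $B$ act on a nonempty set $I$. A group $G$ is a \emph{wreath-like product}, written $G\in\WR(A,B\acts I)$, if there is a surjection $\pi\colon G\to B$ with kernel $A^{(I)}=\bigoplus_{i\in I}A_i$, where $A_i\cong A$ and $gA_ig^{-1}=A_{\pi(g)i}$ for all $g\in G$ and $i\in I$. We write $\WR(A,B)$ when $I=B$ with the translation action.
\end{defn}

\begin{defn}
A \emph{pair of central type} in $G$ consists of a finite subgroup $F\le G$ and a class $c\in\mathrm H^2(F,\mathbb T)$ for which the twisted group algebra $\CC_c[F]$ is a full matrix algebra. We then also say that $F$ is of central type.
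\end{defn}

The trivial group is of central type, and so is $(\ZZ/p\ZZ)^{2k}$. Nontrivial cyclic groups are not. A pair of central type gives a unitary $\Omega_{F,c}\in\LL(F)\otimes\LL(F)$, and $\Delta_{F,c}=\Ad(\Omega_{F,c})\circ\Delta_G$ is a compact quantum group structure on $\LL(G)$; see Section \ref{sec:twists}. The trivial pair gives $\Delta_G$. Our main result says that there are no other structures.

\begin{thm}\label{main}
Suppose that $G\in\WR(A,B\acts I)$ has property (T), where $A\neq\{1\}$ is abelian, $B\ne\{1\}$ is an ICC subgroup of a hyperbolic group, and the stabilizers of $B\acts I$ are amenable.

Let $(N,\Delta)$ be a locally compact quantum group, and let $\theta\colon\LL(G)^t\to N$ be a $*$-isomorphism for some $t>0$. Then $t=1$, and there are a pair of central type $(F,c)$ in $G$, a character $\chi\colon G\to\mathbb T$ and a unitary $v\in N$ such that
\[
u_g\longmapsto \chi(g)\,v\,\theta(u_g)\,v^*
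\]
defines an isomorphism of quantum groups $(\LL(G),\Delta_{F,c})\to(N,\Delta)$. Two pairs of central type give isomorphic quantum groups if and only if they lie in the same $\Aut(G)$-orbit.
\end{thm}

For these groups, quantum W$^*$-superrigidity is therefore a condition on finite subgroups.

\begin{cor}\label{criterion}
A group $G$ as in Theorem \ref{main} is quantum W$^*$-superrigid if and only if it has no nontrivial finite subgroup of central type. If $A$ has torsion, then $\LL(G)$ carries exactly $\aleph_0$ compact quantum group structures up to isomorphism.
\end{cor}

Torsion-free groups meet this condition, and so we obtain the answer to Problem \ref{problem}.

\begin{cor}\label{examples}
\begin{enumerate}
\item[(a)] Let $H$ be a torsion-free hyperbolic group with property (T), let $h\in H\setminus\{1\}$, and let $R_k$ be the normal closure of $h^k$. For all large $k$, the ICC property (T) group $H/[R_k,R_k]$ is quantum W$^*$-superrigid.
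\item[(b)] There are $2^{\aleph_0}$ isomorphism classes of quantum W$^*$-superrigid ICC groups with property (T).
\end{enumerate}
\end{cor}

In (a), one may take for $H$ any torsion-free cocompact lattice in $\mathrm{Sp}(n,1)$ with $n\ge2$. We do not know whether there is a quantum W$^*$-superrigid discrete quantum group with property (T) which is infinite and is not a group.

Theorem \ref{main} is proved in Section \ref{sec:proof}, which begins with an outline. We use the comultiplication method of \cite{Io11,IPV}, which was first applied to quantum groups in \cite{DV25}. The analytic input consists of results from \cite{CIOS}, which rest on \cite{Po03,Po04,Po05,PV12} and are stated in Section \ref{sec:input}. Steps 1--3 of our proof follow the proof of \cite[Theorem 1.3]{CIOS}, which treats cocommutative $\Delta$. That proof uses the group behind $\Delta$ in three ways: bimodules are controlled by centralizers, $\Delta$ is invariant under the flip, and a criterion of \cite{IPV} turns a unitary conjugacy of comultiplications into a group isomorphism. None of these is available for quantum groups, and the twists $\Delta_{F,c}$ show that the last one has no direct analogue.

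\section{Twists and torsion in wreath-like products}

This section contains the algebraic part of the paper. We describe the twists $\Delta_{F,c}$, and then find torsion-free groups to which Theorem \ref{main} applies.

A \emph{comultiplication} on a von Neumann algebra $N$ is a faithful normal unital $*$-homomorphism $\Delta\colon N\to N\ot N$ with $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$. We denote this common map by $\Delta^{(2)}$. We call $\Delta$ \emph{ergodic} if each of the equations $\Delta(x)=x\otimes1$ and $\Delta(x)=1\otimes x$ has only scalar solutions. It is a standard fact that the comultiplication of a locally compact quantum group is ergodic \cite{KV00,KV03}. This is the only property of $(N,\Delta)$ that we will use.

\subsection{Dual $2$-cocycles}\label{sec:twists}

Let $G$ be any countable group and put $M=\LL(G)$. A \emph{dual $2$-cocycle} is a unitary $\Omega\in M\ot M$ such that
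\begin{equation}\label{cocycle}
(\Omega\otimes1)(\Delta_G\otimes\id)(\Omega)=(1\otimes\Omega)(\id\otimes\Delta_G)(\Omega).
\end{equation}
Then $\Delta_\Omega=\Ad(\Omega)\circ\Delta_G$ is a comultiplication. The cocycles $\Omega$ and $\Omega'=(v\otimes v)\Omega\Delta_G(v)^*$, where $v\in\sU(M)$, are called \emph{cohomologous}. In this case $\Ad(v)$ is an isomorphism from $(M,\Delta_\Omega)$ to $(M,\Delta_{\Omega'})$.

An \emph{$\Omega$-representation} on a Hilbert space $K$ is a unitary $V\in\BB(K)\ot M$ with
\begin{equation}\label{rep}
V_{12}V_{13}=\Omega_{23}\,(\id\otimes\Delta_G)(V).
\end{equation}
Put $\gamma_V(T)=V^*(T\otimes1)V$ for $T\in\BB(K)$. By \eqref{rep}, the map $(\id\otimes\Delta_G)\gamma_V$ equals $(\gamma_V\otimes\id)\gamma_V$ followed by the flip of the last two legs. Since $\Delta_G$ is flip invariant, the two maps are equal, so $\gamma_V$ is a coaction. If $\dim K<\infty$, this amounts to a grading
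\[
\BB(K)=\bigoplus_{g\in G}\BB(K)_g,\qquad \BB(K)_g=\{T\mid\gamma_V(T)=T\otimes u_g\}.
\]

Let $(F,c)$ be a pair of central type, and write $\CC_c[F]=\BB(K)$. The $F$-grading of this algebra defines a coaction $\gamma\colon\BB(K)\to\BB(K)\otimes\LL(F)$. Any two unital embeddings of a matrix algebra into a finite von Neumann algebra are unitarily conjugate. So $\gamma=\gamma_V$ for some unitary $V\in\BB(K)\otimes\LL(F)$. The unitary $V_{12}V_{13}(\id\otimes\Delta_G)(V)^*$ commutes with $\BB(K)\otimes1\otimes1$, and hence equals $1\otimes\Omega_{F,c}$ for a unitary $\Omega_{F,c}\in\LL(F)\otimes\LL(F)$. Computing $V_{12}V_{13}V_{14}$ in two ways gives \eqref{cocycle}. Another choice of $V$ gives a cohomologous cocycle. For $F=\{1\}$ we take $\Omega_{F,c}=1$.

The next result goes back to Movshev \cite{Mo93} for finite groups; for discrete groups see De Commer \cite{DC11}. We include a short proof of the version we need.

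\begin{prop}\label{twists}
The map $(F,c)\mapsto\Omega_{F,c}$ induces a bijection between conjugacy classes of pairs of central type in $G$ and cohomology classes of dual $2$-cocycles. Each $\Delta_{F,c}$ is ergodic.
\end{prop}

\begin{proof}
Let $\Omega$ be a dual $2$-cocycle. Let $e_g\in\BB(\ell^2G)$ be the projection onto $\CC\delta_g$, and put $W=\sum_ge_g\otimes u_g$. Then $W(x\otimes1)W^*=\Delta_G(x)$ for $x\in M$, and $W_{12}W_{13}=(\id\otimes\Delta_G)(W)$. Together with \eqref{cocycle}, this shows that $V=\Omega W$ is an $\Omega$-representation on $\ell^2G$.

The operator $T=(\id\otimes\tau)\gamma_V(e_1)$ is positive and $\Tr(T)=1$. The coaction identity gives $\gamma_V(T)=T\otimes1$, so $T\otimes1$ commutes with $V$. Cutting $V$ by a spectral projection of $T$ and then decomposing, we obtain a finite-dimensional $\Omega$-representation that is irreducible, in the sense that $\BB(K)_1=\CC1$. We again denote it by $V$.

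Every nonzero homogeneous element of $\BB(K)$ is now a multiple of a unitary. Hence $F=\{g\mid\BB(K)_g\ne0\}$ is a finite subgroup, the components $\BB(K)_g$ with $g\in F$ are one-dimensional, and $\BB(K)=\CC_c[F]$ for some $c$. Let $V_0$ be the unitary used to define $\Omega_{F,c}$. Since $\gamma_V=\gamma_{V_0}$, we have $V=(1\otimes v)V_0$ with $v\in\sU(M)$. Now \eqref{rep} gives $\Omega=(v\otimes v)\Omega_{F,c}\Delta_G(v)^*$. This proves surjectivity.

Conjugate pairs give cohomologous cocycles, because $\Ad(u_g\otimes u_g)(\Omega)=(u_g\otimes u_g)\Omega\Delta_G(u_g)^*$. Conversely, suppose that $\Omega_{F,c}$ and $\Omega_{F',c'}$ are cohomologous. Replacing $V$ by $(1\otimes v)V$ does not change $\gamma_V$. So both pairs arise from irreducible representations $V$ and $V'$ of a single cocycle, on spaces $K$ and $K'$. The grading defined by $V\oplus V'$ restricts to $\BB(K,K')$. A nonzero element of $\BB(K,K')$ of degree $g$ is a multiple of a unitary, and it carries $\BB(K)_f$ onto $\BB(K')_{gfg^{-1}}$. Thus the pairs are conjugate.

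Finally, let $\Omega=\Omega_{F,c}$ and suppose that $\Delta_\Omega(x)=x\otimes1$. Then $\Delta_G(x)\in M\otimes\LL(F)$, so $x\in\LL(F)$. Let $\varepsilon$ be the counit of $\LL(F)$. Applying $\id\otimes\varepsilon\otimes\id$ to \eqref{cocycle} shows that $(\varepsilon\otimes\id)(\Omega)$ and $(\id\otimes\varepsilon)(\Omega)$ are scalars. Therefore $x=(\varepsilon\otimes\id)\Delta_\Omega(x)=\varepsilon(x)1$. The equation $\Delta_\Omega(x)=1\otimes x$ is treated in the same way.
\end{proof}

\subsection{Torsion-free wreath-like products}

\begin{lem}\label{torsionfree}
Let $H$ be a torsion-free hyperbolic group, let $h\in H\setminus\{1\}$, and let $R_k$ be the normal closure of $h^k$. Then $H/[R_k,R_k]$ is torsion-free for all large $k$.
\end{lem}

\begin{proof}
For large $k$, the group $R=R_k$ is a free product of conjugates of $\langle h^k\rangle$ by \cite[Theorem 2.27]{DGO}, and so it is free. Suppose that $x\in H$ has finite order modulo $[R,R]$. The group $E=\langle x\rangle R$ is torsion-free and contains $R$ with finite index. By the Stallings--Swan theorem \cite{Sw69}, $E$ is free. By a theorem of Higman \cite{Hi55}, $E/[R,R]$ is torsion-free whenever $R$ is a normal subgroup of a free group $E$. Hence $x\in[R,R]$.
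\end{proof}

\begin{prop}\label{continuum}
There are $2^{\aleph_0}$ pairwise non-isomorphic torsion-free groups that satisfy the assumptions of Theorem \ref{main}.
\end{prop}

\begin{proof}
By \cite[Proposition 2.11]{CIOS}, there is a property (T) group $G_*\in\WR(\ZZ^\infty,B)$, where $\ZZ^\infty$ is free abelian of countably infinite rank and $B$ is a nontrivial ICC subgroup of a hyperbolic group. It is constructed there as a subgroup of a group $H/[R_k,R_k]$ as in Lemma \ref{torsionfree}, with $k$ as large as we please. So we may assume that $G_*$ is torsion-free.

Then $B$ is torsion-free too. Indeed, over any finite subgroup $F\le B$ the module $(\ZZ^\infty)^{(B)}$ is free. Its second cohomology vanishes, so $F$ lifts to $G_*$.

For a set $S$ of primes, the group $A_S=\ZZ[1/p: p\in S]$ is a quotient of $\ZZ^\infty$. By \cite[Lemma 2.12]{CIOS}, $G_*$ has a quotient $G_S\in\WR(A_S,B)$. This quotient has property (T), and it is torsion-free because $A_S$ and $B$ are. A nontrivial ICC subgroup of a hyperbolic group has no nontrivial abelian normal subgroup. So $A_S^{(B)}$ is the largest abelian normal subgroup of $G_S$. It is $p$-divisible exactly when $p\in S$, and thus $G_S$ determines $S$.
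\end{proof}

\section{Preliminaries on von Neumann algebras}

We write $\tau$ for the trace of a tracial von Neumann algebra, $E_R$ for the trace preserving conditional expectation onto a subalgebra $R$, and $\Tr$ and $\tr$ for the usual and the normalized trace on $\MM_n=\MM_n(\CC)$. The diagonal subalgebra of $\MM_n$ is $\mathbb D_n$.

\subsection{Intertwining-by-bimodules}

Let $\sM$ be a tracial von Neumann algebra, and let $Q\subset p\sM p$ and $R\subset\sM$ be von Neumann subalgebras. Following Popa \cite[Section 2]{Po03}, we write $Q\prec R$ if $p\LL^2(\sM)$ contains a nonzero $Q$-$R$-subbimodule of finite right dimension. If $\mathcal G$ is a group of unitaries generating $Q$, then $Q\nprec R$ if and only if there are $v_m\in\mathcal G$ with $\|E_R(xv_my)\|_2\to0$ for all $x,y\in\sM$.

We write $Q\prec^sR$ if $Qq\prec R$ for all nonzero projections $q\in Q'\cap p\sM p$. Suppose that $R_1$ and $R_2$ are regular in $\sM$ and that their conditional expectations commute. Then $Q\prec^sR_1$ and $Q\prec^sR_2$ imply $Q\prec^sR_1\cap R_2$ \cite[Lemma 2.8(2)]{DHI}.

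\subsection{Comultiplications on II$_1$ factors}

In this subsection, $\Delta$ is an ergodic comultiplication on a II$_1$ factor $N$. We establish the counterparts of \cite[Proposition 7.2]{IPV} that we need. Results of this kind also underlie \cite{DV25}. We give full proofs, because we cannot assume anything about $(N,\Delta)$ beyond factoriality.

\begin{lem}\label{haar}
We have $(\id\otimes\tau)\Delta(a)=\tau(a)1=(\tau\otimes\id)\Delta(a)$ for all $a\in N$.
\end{lem}

\begin{proof}
By uniqueness of the trace, $(\tau\otimes\tau)\Delta=\tau$. Let $b=(\id\otimes\tau)\Delta(a)$. Coassociativity gives $(\id\otimes\tau)\Delta(b)=b$, that is, $E_{N\otimes1}(\Delta(b))=b\otimes1$. Since $\|\Delta(b)\|_2=\|b\|_2$, it follows that $\Delta(b)=b\otimes1$. Hence $b$ is the scalar $\tau(a)$. The other identity is symmetric.
\end{proof}

Thus $(N,\Delta)$ is a compact quantum group of Kac type with Haar state $\tau$, and Peter--Weyl theory applies \cite{Wo98,KV03}. There are unitaries $U^\alpha=(u^\alpha_{ij})\in\MM_{d_\alpha}\otimes N$ with $(\id\otimes\Delta)(U^\alpha)=U^\alpha_{12}U^\alpha_{13}$ such that the elements $d_\alpha^{1/2}u^\alpha_{ij}$ form an orthonormal basis of $\LL^2(N)$. One of the $U^\alpha$ is the trivial corepresentation $1$. Moreover, each of the sets $(N\otimes1)\Delta(N)$ and $(1\otimes N)\Delta(N)$ is total in $\LL^2(N\ot N)$.

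The flipped comultiplication is also ergodic. So each statement below has a mirror image in which the two legs are exchanged.

\begin{lem}\label{diffuse}
If $(v_m)$ is a bounded sequence in $N$ tending weakly to $0$, then $\|E_{N\otimes1}(x\Delta(v_m)y)\|_2\to0$ for all $x,y\in N\ot N$.
\end{lem}

\begin{proof}
We may assume that $x=1\otimes a$ and $y=1\otimes b$. The expression is then $\|(\id\otimes\tau)((1\otimes ba)\Delta(v_m))\|_2$. By approximation in $\|\cdot\|_2$, we may replace $ba$ by $(u^\alpha_{ij})^*$. The map $v\mapsto(\id\otimes\tau)((1\otimes u^\alpha_{ij})^*\Delta(v))$ is normal and has finite rank, and the claim follows.
\end{proof}

\begin{lem}\label{slice}
Let $R$ be a von Neumann algebra with a faithful normal semifinite trace $\Tr_R$, and let $\rho\colon N\to R$ be a normal unital $*$-homomorphism. Put $\Delta_\rho=(\id\otimes\rho)\Delta$, and suppose that $x\in N\ot R$ commutes with $\Delta_\rho(N)$.
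\begin{enumerate}
\item[(a)] If $(\tau\otimes\Tr_R)(x^*x)<\infty$, then $(\tau\otimes\id)(x)$ commutes with $\rho(N)$.
\item[(b)] If $\Tr_R$ is a state, then $x\in1\otimes(\rho(N)'\cap R)$.
\end{enumerate}
In particular, $\Delta(N)\subset N\ot N$ and $\Delta^{(2)}(N)\subset N\ot N\ot N$ have trivial relative commutants.
\end{lem}

\begin{proof}
Let $U=U^\alpha$ and $\widetilde U=(\id\otimes\rho)(U)$. As $x_{23}$ commutes with $U_{12}\widetilde U_{13}$, we have
\begin{equation}\label{UU}
U_{12}^*\,x_{23}\,U_{12}=\widetilde U_{13}\,x_{23}\,\widetilde U_{13}^*.
\end{equation}

(a) Put $y=(\tau\otimes\id)(x)\in R\cap\LL^2(R)$. Applying $\tr\otimes\tau\otimes\id$ to \eqref{UU} gives $y=(\tr\otimes\id)(\widetilde U(1\otimes y)\widetilde U^*)$. So the vectors $1\otimes y$ and $\widetilde U(1\otimes y)\widetilde U^*$, which have the same norm, have inner product $\|y\|_2^2$. They are therefore equal. Since $\alpha$ is arbitrary, $y$ commutes with $\rho(N)$.

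(b) Applying $\tr\otimes\id\otimes\Tr_R$ to \eqref{UU}, we see in the same way that $(\id\otimes\Tr_R)(x)$ commutes with $N$, and so is a scalar. We use this observation with $R$ replaced by $N\ot R$, with $\rho$ replaced by $\Delta_\rho$, and with $x$ replaced by
\[
z=(1\otimes x^*)(\Delta\otimes\id)(x).
\]
This is allowed, because both factors of $z$ commute with $(\id\otimes\Delta_\rho)\Delta(N)=(\Delta\otimes\id)\Delta_\rho(N)$. Hence $y=(\id\otimes\tau\otimes\Tr_R)(z)$ is a scalar.

Expand $x=\sum_{\alpha,i,j}u^\alpha_{ij}\otimes x^\alpha_{ij}$ in $\LL^2(N\ot R)$. The orthogonality relations give
\[
\langle y,u^\alpha_{ii}\rangle=d_\alpha^{-2}\sum_j\|x^\alpha_{ij}\|_2^2.
\]
So $x^\alpha_{ij}=0$ unless $\alpha$ is trivial. Thus $x\in1\otimes R$, and (a) finishes the proof of (b).

For the last assertion, apply (b) first with $\rho=\id$ and then with $\rho=\Delta$.
\end{proof}

\begin{lem}\label{quasinormal}
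Every $\Delta(N)$-subbimodule of $\LL^2(N\ot N)$ of finite right dimension is contained in $\LL^2(\Delta(N))$.
\end{lem}

\begin{proof}
Write $E=E_{\Delta(N)}$. We first show that
\begin{equation}\label{square}
\langle(\id\otimes\Delta)(x),(\Delta\otimes\id)(y)\rangle=\langle E(x),E(y)\rangle\qquad\text{for all }x,y\in N\ot N.
\end{equation}
It suffices to take $x=(a\otimes1)\Delta(b)$ and $y=(1\otimes c)\Delta(d)$. By Lemma \ref{haar}, we have $E(x)=\tau(a)\Delta(b)$, $E(y)=\tau(c)\Delta(d)$, and $(\id\otimes\tau\otimes\id)\Delta^{(2)}(w)=\tau(w)1$ for all $w\in N$. The left side of \eqref{square} is the trace of $(a\otimes1\otimes c^*)\Delta^{(2)}(bd^*)$. So both sides equal $\tau(a)\overline{\tau(c)}\tau(bd^*)$.

The projection onto $\LL^2(\Delta(N))$ is bimodular. It is therefore enough to rule out a nonzero subbimodule $\mathcal H$ of finite right dimension that is orthogonal to $\Delta(N)$. Given such an $\mathcal H$, there are a normal $*$-homomorphism $\psi\colon N\to\MM_d(N)$, not necessarily unital, and a nonzero row $V=(V_1,\dots,V_d)$ with entries in $\mathcal H$ such that
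\[
\Delta(a)V=V\Delta(\psi(a))\qquad\text{for all }a\in N.
\]
Here and below, maps are applied to matrices entrywise. The element $VV^*\in\LL^1(N\ot N)$ commutes with $\Delta(N)$. By Lemma \ref{slice} it is a scalar, and we normalize $V$ so that $VV^*=1$.

Put $V'=(\id\otimes\Delta)(V)$ and $V''=(\Delta\otimes\id)(V)$. Both intertwine $\Delta^{(2)}\circ\psi$ with $\Delta^{(2)}$. Hence $V'V''^*$ commutes with $\Delta^{(2)}(N)$ and is a scalar. By \eqref{square}, its trace is $\sum_i\|E(V_i)\|_2^2=0$. So $V'V''^*=0$. For $r=V^*V$, this gives $(\id\otimes\Delta)(r)(\Delta\otimes\id)(r)=0$. Taking the trace and using \eqref{square} again, we get $\sum_{i,j}\|E(r_{ij})\|_2^2=0$. This contradicts $\sum_i\tau(r_{ii})=1$.
\end{proof}

\subsection{Rigidity results for wreath-like products}\label{sec:input}

From now on, $G$ is as in Theorem \ref{main}. Fix a section $b\mapsto\widehat b$ of $\pi\colon G\to B$, and put $M=\LL(G)$ and $P=\LL(A^{(I)})$. The group $B$ is infinite and has property (T), so it is nonamenable and its orbits in $I$ are infinite. By \cite[Lemma 4.11]{CIOS}, $G$ is ICC and every nontrivial element of $B$ moves infinitely many points of $I$.

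A trace preserving action on a tensor power $D^{\otimes J}$ is \emph{built over} an action on $J$ if it permutes the tensor factors according to that action. The formula $\alpha_b=\Ad(u_{\widehat b})$ defines a free, weakly mixing action of $B$ on $P=\LL(A)^{\otimes I}$, built over $B\acts I$. In particular, $P$ is a Cartan subalgebra of $M$. We also write $\alpha$ for the product action of $B\times B$ on $P\ot P=\LL^\infty(X)$.

For $n\ge1$, put
\[
\sM=M\ot M\otimes\MM_n,\qquad\sP=P\ot P\otimes\mathbb D_n=\LL^\infty(X\times\ZZ/n\ZZ),\qquad\Gamma=B\times B\times\ZZ/n\ZZ.
\]
We equip $\sM$ with the trace $\tau\otimes\tau\otimes\Tr$. The corresponding measure $\mu$ gives mass $1$ to $X\times\{0\}$. The algebra $\sP$ is Cartan in $\sM$, and its equivalence relation is the orbit relation of the free action $\Gamma\acts X\times\ZZ/n\ZZ$.

The following three theorems are the special cases of results in \cite{CIOS} that we use.

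\begin{thm}[{\cite[Theorem 3.10, Corollary 4.7, Lemma 3.7]{CIOS}}]\label{position}
Let $p\in\sP$ be a nonzero projection, and let $D\subset p\sM p$ be a von Neumann subalgebra.
\begin{enumerate}
\item[(a)] Suppose that $D$ is amenable, and that the algebra generated by its normalizer contains a property (T) subfactor $R$ with $R\nprec M\ot P\otimes\MM_n$. Then $D\prec^sM\ot P\otimes\MM_n$. The same holds with the first two legs exchanged.
\item[(b)] If $D\prec^s\sP$, $D\nprec P\otimes1\otimes\MM_n$ and $D\nprec1\otimes P\otimes\MM_n$, then $D'\cap p\sM p$ is amenable.
\item[(c)] If $D$ is abelian and $D'\cap p\sM p\prec^s\sP$, then $D\subset u(\sP p)u^*\subset D'\cap p\sM p$ for some $u\in\sU(p\sM p)$.
\end{enumerate}
\end{thm}

Call a subgroup of $\Gamma$ \emph{small} if it has the form $B_0\times B\times\ZZ/n\ZZ$ or $B\times B_0\times\ZZ/n\ZZ$ with $[B:B_0]=\infty$. The stabilizer in $B\times B$ of a point of $I\sqcup I$ lies in a small subgroup. So does the centralizer of any nontrivial element of $B\times B$. The next statement is therefore a case of \cite[Theorem 4.1]{CIOS}, which extends a theorem of Popa \cite{Po04}.

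\begin{thm}\label{strong}
Let $Y\subset X\times\ZZ/n\ZZ$ have positive measure. Let $\beta$ be a free, weakly mixing, measure preserving action of $B$ on $Y$ whose orbits are contained in $\Gamma$-orbits. Suppose that for every small subgroup $\Sigma$ there are $b_m\in B$ such that
\begin{equation}\label{escape}
\mu(\{y\in Y\mid\beta_{b_m}(y)\in s\Sigma s'\cdot y\})\to0\qquad\text{for all }s,s'\in\Gamma.
\end{equation}
Then there are a homomorphism $\delta\colon B\to B\times B$ and an element $\varphi$ of the full group of $\Gamma\acts X\times\ZZ/n\ZZ$ such that $\varphi(Y)=X\times\{0\}$ and $\varphi\circ\beta_b=\alpha_{\delta(b)}\circ\varphi$ on $Y$ for all $b\in B$.
\end{thm}

The last result is a form of Popa's cocycle superrigidity theorem \cite{Po05}.

\begin{thm}[{\cite[Theorem 3.6]{CIOS}}]\label{csr}
Let $\Lambda$ be a property (T) group, and let $\sigma$ be a trace preserving action of $\Lambda$ on $D^{\otimes J}$, built over an action $\Lambda\acts J$ with infinite orbits. Every $1$-cocycle $w\colon\Lambda\to\sU(D^{\otimes J}\otimes\MM_d)$ for $\sigma\otimes\id$ has the form
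\[
w_g=u^*(1\otimes\rho(g))(\sigma_g\otimes\id)(u),
\]
where $u\in\sU(D^{\otimes J}\otimes\MM_d)$ and $\rho\colon\Lambda\to\sU(\MM_d)$ is a homomorphism.
\end{thm}

\section{Quantum W$^*$-superrigid groups with property (T)}\label{sec:proof}

We now prove Theorem \ref{main}. Here is the plan, with the amplification suppressed. We regard $\Delta$ as an embedding of $M$ into $M\ot M$ and study the relative commutant $Q$ of $\Delta(P)$.

First, $Q$ is a matrix algebra over its center $Z$, and $B$ acts on it weakly mixingly. Theorem \ref{strong} identifies the action of $B$ on $Z$ with $\alpha\circ\delta$, for a homomorphism $\delta=(\delta_1,\delta_2)$ from $B$ to $B\times B$. We then apply cocycle superrigidity for $B$ to the matrix bundle $Q$. This produces a finite-dimensional invariant subspace, which forces $Q=Z$ and $t=1$.

Second, coassociativity shows that $\delta_1$ and $\delta_2$ are inner. No symmetry between the two legs is needed for this.

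Third, cocycle superrigidity for $G$ itself shows that $\Delta=\Ad(\Omega)\circ\Delta_G$, up to a character. The unitary $\Omega$ turns out to be a dual $2$-cocycle, and Proposition \ref{twists} identifies it.

\subsection{The amplified comultiplication}

Let $\Delta$ be an ergodic comultiplication on $N=M^t$, and put $n=\lceil t\rceil$. Let $\mathcal E$ be an $N$-$M$-bimodule of right dimension $t$ such that $N$ is the commutant of the right action of $M$. Let $N$ act on the left of $\mathcal E\otimes\mathcal E$ through $\Delta$. Then
\[
\mathcal K=\overline{\mathcal E}\otimes_N(\mathcal E\otimes\mathcal E)
\]
is an $M$-$(M\ot M)$-bimodule of right dimension $t$. It is therefore given by a normal unital $*$-homomorphism
\[
\Theta\colon M\to p\sM p,
\]
where $p\in\sP$ is a projection of trace $t$. The inclusion $\Theta(M)\subset p\sM p$ is the amplification by $1/t$ of $\Delta(N)\subset N\ot N$. If $t=1$, then $\Theta$ is unitarily conjugate to $\Delta$.

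\begin{lem}\label{Theta}
\begin{enumerate}
\item[(a)] $\Theta(P)\nprec M\otimes1\otimes\MM_n$ and $\Theta(P)\nprec1\otimes M\otimes\MM_n$.
\item[(b)] If $G_0\le G$ has infinite index, then $\Theta(M)\nprec M\ot\LL(G_0)\otimes\MM_n$ and $\Theta(M)\nprec\LL(G_0)\ot M\otimes\MM_n$.
\item[(c)] Every $\Theta(M)$-subbimodule of $\LL^2(p\sM p)$ of finite right dimension lies in $\LL^2(\Theta(M))$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) and (b), it suffices by symmetry to prove the first assertion.

(a) View $M$ as a corner of $\MM_r(N)$ for some $r$. As a left $N$-module, $\mathcal E$ embeds into a multiple of $\LL^2(N)$. So a nonzero $P$-$(M\otimes1)$-subbimodule of $\mathcal K$ of finite right dimension would give $(\id\otimes\Delta)(P)\prec\MM_r\otimes N\otimes1$ inside $\MM_r\otimes N\ot N$. Since $P$ is diffuse, it contains unitaries tending weakly to $0$. Lemma \ref{diffuse}, applied to their matrix entries, excludes this intertwining.

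(b) Let $R$ be the commutant of the right action of $\LL(G_0)$ on $\mathcal E$, with its canonical semifinite trace, and let $\rho\colon N\to R$ be the left action. The commutant of the right action of $M\ot\LL(G_0)$ on $\mathcal E\otimes\mathcal E$ is $N\ot R$. If the assertion fails, then $N\ot R$ contains a nonzero projection $x$ of finite trace that commutes with $\Delta_\rho(N)$. By Lemma \ref{slice}(a), $(\tau\otimes\id)(x)$ is a nonzero positive element of $\rho(N)'\cap R$ of finite trace. A spectral projection of it gives a nonzero $N$-$\LL(G_0)$-subbimodule of $\mathcal E$ of finite right dimension. Thus $M\prec\LL(G_0)$ inside $M$, which is impossible when $[G:G_0]=\infty$.

(c) This property of an inclusion of II$_1$ factors is invariant under amplification, so it follows from Lemma \ref{quasinormal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use $\theta$ to identify $N$ with $M^t$, and we let $\Theta$ be as above. We may replace $\Theta$ by a unitary conjugate at any time. Put
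\[
Q=\Theta(P)'\cap p\sM p,
\]
and let $Z$ be the center of $Q$. Note that $\Theta(P)\subset Z$. There are seven steps.

\medskip
\noindent\emph{Step 1. We have $Q\prec^s\sP$, and we may assume that $Z\subset\sP p\subset Q$.}

\smallskip
Let $D\subset p\sM p$ be an amenable subalgebra normalized by all the unitaries $\Theta(u_g)$. The factor $\Theta(M)$ has property (T). By Lemma \ref{Theta}(b) with $G_0=A^{(I)}$, we can apply Theorem \ref{position}(a) in both legs. This gives $D\prec^sM\ot P\otimes\MM_n$ and $D\prec^sP\ot M\otimes\MM_n$. Hence $D\prec^sP\ot P\otimes\MM_n$, and so $D\prec^s\sP$.

Taking $D=\Theta(P)$ and using Lemma \ref{Theta}(a) and Theorem \ref{position}(b), we find that $Q$ is amenable. We can then take $D=Q$, which gives $Q\prec^s\sP$. By Theorem \ref{position}(c), we may conjugate $\Theta$ so that $\sP p\subset Q$. Since $\sP p$ is maximal abelian in $p\sM p$, it contains $Z$.

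\medskip
Because $\Theta(P)$ is central in $Q$, the formula $\sigma_b=\Ad(\Theta(u_{\widehat b}))$ defines an action of $B$ on $Q$.

\medskip
\noindent\emph{Step 2. The only nonzero finite-dimensional $\sigma$-invariant subspace of $\LL^2(Q)$ is $\CC p$.}

\smallskip
Let $\mathcal H$ be such a subspace. It is invariant under $\Ad(\Theta(u_g))$ for all $g\in G$. So the closed span of $\mathcal H\Theta(M)$ is a $\Theta(M)$-bimodule of finite right dimension, and Lemma \ref{Theta}(c) gives $\mathcal H\subset\LL^2(\Theta(M))$. As $\mathcal H$ commutes with $\Theta(P)$ and $P$ is maximal abelian in $M$, we get $\mathcal H\subset\LL^2(\Theta(P))$. The action of $B$ on $P$ is weakly mixing, so $\mathcal H=\CC p$.

\medskip
By Step 1, $Q$ is of type I. By Step 2, it is homogeneous. Maximal abelian subalgebras of a finite type I algebra are unitarily conjugate \cite[Lemma C.2]{Va07}. So for some $k\geq1$ we can write
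\[
Q=Z\otimes\MM_k,\qquad\sP p=Z\otimes\mathbb D_k.
\]
Let $e_{ij}\in Q$ be the matrix units of $\MM_k$. The action $\beta_b=\sigma_b|_Z\otimes\id$ agrees with $\sigma_b$ on the center of $Q$. Hence $\beta_b=\Ad(v_b)$ for some unitary $v_b\in\Theta(u_{\widehat b})\,\sU(Q)$.

Let $Y\subset X\times\ZZ/n\ZZ$ be the set whose indicator function is $e_{11}$. The restriction of $\beta$ to $\LL^\infty(Y)=Ze_{11}$ is isomorphic to $\sigma|_Z$. It is weakly mixing by Step 2, and it is free because $\sigma$ is free on $\Theta(P)\subset Z$. Its orbits lie in $\Gamma$-orbits, since $v_b$ normalizes $\sP p$.

\medskip
\noindent\emph{Step 3. The action $\beta$ on $Y$ satisfies \eqref{escape}.}

\smallskip
By symmetry, we may assume that $\Sigma=B_0\times B\times\ZZ/n\ZZ$ with $[B:B_0]=\infty$. Put $R=\LL(\pi^{-1}(B_0))\ot M\otimes\MM_n$, and note that $\sP\subset R$. By Lemma \ref{Theta}(b), there are $g_m\in G$ such that
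\[
\|E_R(x\Theta(u_{g_m})y)\|_2\to0\qquad\text{for all }x,y\in\sM.
\]
Put $b_m=\pi(g_m)$. Then $v_{b_m}\in\Theta(u_{g_m})\,\sU(Q)$, so
\[
v_{b_m}=\sum_{i,j=1}^kz^m_{ij}\,\Theta(u_{g_m})\,e_{ij}
\]
for some contractions $z^m_{ij}\in Z\subset\sP$.

Let $s,s'\in\Gamma$ have first coordinates $a,a'\in B$, and put $w=u_{\widehat a}\otimes1\otimes1$ and $w'=u_{\widehat{a'}}\otimes1\otimes1$. Since $w$ normalizes $\sP$, the set in \eqref{escape} has measure at most
\[
\|E_R(w^*v_{b_m}w'^*)\|_2^2\le\Big(\sum_{i,j=1}^k\|E_R(w^*\Theta(u_{g_m})e_{ij}w'^*)\|_2\Big)^2.
\]
The right side tends to $0$, as required.

\medskip
Theorem \ref{strong} now provides $\varphi$ and $\delta=(\delta_1,\delta_2)\colon B\to B\times B$. In particular, $\mu(Y)=1$, and $\sigma|_Z$ is isomorphic to the action $\alpha\circ\delta$ on $P\ot P$.

\medskip
\noindent\emph{Step 4. The subgroups $\delta_1(B)$ and $\delta_2(B)$ have finite index in $B$.}

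\smallskip
Otherwise, $\delta(B)$ is contained in a small subgroup $\Sigma$. Choose a finite set $S\subset\Gamma$ such that $\varphi(y)\in S\cdot y$ for all $y\in Y$ outside a set of measure less than $1/3$. For every $b\in B$, we then have $\beta_b(y)\in S^{-1}\Sigma S\cdot y$ on a set of measure greater than $1/3$. This contradicts Step 3.

\medskip
\noindent\emph{Step 5. We have $k=1$ and $t=1$.}

\smallskip
Identify $Z$ with $\LL^\infty(X)$ so that $\sigma|_Z=\alpha\circ\delta$. This action is built over the action of $B$ on $I\sqcup I$ given by $\delta_1$ and $\delta_2$, whose orbits are infinite by Step 4.

We have $\LL^2(Q)=\LL^2(X)\otimes\LL^2(\MM_k)$. The unitary $c_b=\sigma_b\circ\beta_b^{-1}$ of this Hilbert space commutes with $Z$, so it belongs to $Z\otimes\BB(\LL^2(\MM_k))$. Since $\sigma$ and $\beta$ are actions, $(c_b)_{b\in B}$ is a $1$-cocycle for $(\alpha\circ\delta)\otimes\id$. Theorem \ref{csr}, applied to $B$, gives a unitary $u\in Z\otimes\BB(\LL^2(\MM_k))$ and a representation $\rho$ of $B$ on $\LL^2(\MM_k)$ such that $c_b=u^*(1\otimes\rho(b))(\alpha_{\delta(b)}\otimes\id)(u)$. It follows that
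\[
\sigma_b\big(u^*(1\otimes\xi)\big)=u^*(1\otimes\rho(b)\xi)\qquad\text{for all }\xi\in\LL^2(\MM_k).
\]
So $\LL^2(Q)$ has a $\sigma$-invariant subspace of dimension $k^2$, and Step 2 gives $k=1$. Then $p=e_{11}$ and $t=\mu(Y)=1$.

\medskip
We now have $n=1$, $p=1$, $N=M$ and $Q=P\ot P$. The map $\Theta$ is unitarily conjugate to $\Delta$. Conjugate it further by a unitary that normalizes $P\ot P$ and implements $\varphi$. Then $\Theta(P)\subset P\ot P$, and $\Theta(u_{\widehat b})$ induces $\alpha_{\delta(b)}$ on $P\ot P$. As $P\ot P$ is maximal abelian, we obtain
\begin{equation}\label{graded}
\Theta(u_g)\in\sU(P\ot P)\,\big(u_{\widehat{\delta_1(b)}}\otimes u_{\widehat{\delta_2(b)}}\big)\qquad\text{for all }g\in G,\text{ where }b=\pi(g).
\end{equation}

\medskip
\noindent\emph{Step 6. The endomorphisms $\delta_1$ and $\delta_2$ are inner automorphisms of $B$.}

\smallskip
The map $\pi$ grades $\LL^2(M^{\ot r})$ by $B^r$. By \eqref{graded}, $\Theta$ sends elements of degree $b$ to elements of degree $\delta(b)$. Hence the unitaries
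\[
x_b=(\Theta\otimes\id)\Theta(u_{\widehat b}),\qquad y_b=(\id\otimes\Theta)\Theta(u_{\widehat b})
\]
are homogeneous, of respective degrees
\[
\kappa(b)=(\delta_1\delta_1(b),\delta_2\delta_1(b),\delta_2(b)),\qquad\kappa'(b)=(\delta_1(b),\delta_1\delta_2(b),\delta_2\delta_2(b)).
\]
Since $\Theta$ is unitarily conjugate to the coassociative map $\Delta$, there is a unitary $\Phi\in M^{\ot3}$ with $x_b\Phi y_b^*=\Phi$ for all $b\in B$.

For $\gamma\in B^3$, let $f(\gamma)$ be the squared norm of the component of $\Phi$ of degree $\gamma$. The function $f$ is nonzero and summable, and $f(\kappa(b)\gamma\kappa'(b)^{-1})=f(\gamma)$ for all $b$ and $\gamma$. So some $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ has a finite orbit under this action of $B$. Its stabilizer $B_1$ has finite index, and $\kappa(b)=\gamma\kappa'(b)\gamma^{-1}$ for $b\in B_1$. The first and third coordinates of this identity say that
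\[
\delta_1=\Ad(\gamma_1)\ \text{ on }\delta_1(B_1),\qquad\delta_2=\Ad(\gamma_3^{-1})\ \text{ on }\delta_2(B_1).
\]
Both of these subgroups have finite index, by Step 4.

It remains to note that an endomorphism $\eta$ of $B$ which is the identity on a finite index subgroup is the identity. Indeed, we may take that subgroup to be normal. Then $b^{-1}\eta(b)$ centralizes it for every $b\in B$, and so $b^{-1}\eta(b)=1$ because $B$ is ICC.

\medskip
\noindent\emph{Step 7. There are a character $\chi$ of $G$ and a dual $2$-cocycle $\Omega$ with the following property. If $\theta_\chi\in\Aut(M)$ is given by $\theta_\chi(u_g)=\chi(g)u_g$, then $\Delta\circ\theta_\chi=(\theta_\chi\otimes\theta_\chi)\circ\Delta_\Omega$.}

\smallskip
By Step 6, after conjugating $\Theta$ by a canonical unitary of $\LL(G\times G)$, we may assume that $\delta_1=\delta_2=\id$ in \eqref{graded}. Thus
\[
\Theta(u_g)=w_g(u_g\otimes u_g)\qquad\text{with }w_g\in\sU(P\ot P).
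\]
The map $g\mapsto w_g$ is a $1$-cocycle for the action $g\mapsto\Ad(u_g\otimes u_g)$ of $G$ on $P\ot P$. This action is built over $G\acts I\sqcup I$, which has infinite orbits. We apply Theorem \ref{csr} to $G$, with $d=1$. It gives a character $\chi$ such that $\Theta$, and hence $\Delta$, is unitarily conjugate to the map $u_g\mapsto\chi(g)\,u_g\otimes u_g$. Therefore
\[
(\theta_\chi\otimes\theta_\chi)^{-1}\circ\Delta\circ\theta_\chi=\Ad(\Omega)\circ\Delta_G
\]
for some unitary $\Omega\in M\ot M$.

This map is coassociative, so the two sides of \eqref{cocycle} conjugate $\Delta_G^{(2)}$ to the same homomorphism. Since $G$ is ICC, $\Delta_G^{(2)}(M)$ has trivial relative commutant. Hence the left side of \eqref{cocycle} equals $\lambda$ times the right side, for some $\lambda\in\mathbb T$.

We check that $\lambda=1$. For disjoint nonempty sets $S,T\subset\{1,2,3,4\}$, let $\Omega_{S,T}\in M^{\ot4}$ be the image of $\Omega$ under the embedding that sends $u_g\otimes u_h$ to the tensor with $u_g$ in the legs in $S$ and $u_h$ in the legs in $T$. For pairwise disjoint $S,T,U$ we have $\Omega_{S,T}\Omega_{S\cup T,U}=\lambda\,\Omega_{T,U}\Omega_{S,T\cup U}$. On the one hand,
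\[
\Omega_{1,2}\Omega_{12,3}\Omega_{123,4}=\lambda\,\Omega_{2,3}\Omega_{1,23}\Omega_{123,4}=\lambda^2\,\Omega_{2,3}\Omega_{23,4}\Omega_{1,234}=\lambda^3\,\Omega_{3,4}\Omega_{2,34}\Omega_{1,234}.
\]
On the other hand, $\Omega_{1,2}$ commutes with $\Omega_{3,4}$, so
\[
\Omega_{1,2}\Omega_{12,3}\Omega_{123,4}=\lambda\,\Omega_{3,4}\Omega_{1,2}\Omega_{12,34}=\lambda^2\,\Omega_{3,4}\Omega_{2,34}\Omega_{1,234}.
\]
Thus $\lambda=1$, which completes Step 7.

\medskip
By Proposition \ref{twists}, we have $\Omega=(v_0\otimes v_0)\Omega_{F,c}\Delta_G(v_0)^*$ for a pair of central type $(F,c)$ and some $v_0\in\sU(M)$. Hence $\theta_\chi\circ\Ad(v_0)$ is an isomorphism from $(M,\Delta_{F,c})$ to $(M,\Delta)$. This proves the first part of the theorem, with $v=\theta_\chi(v_0)$.

We turn to the last assertion. By Proposition \ref{twists} and Lemma \ref{haar}, each $(M,\Delta_{F,c})$ is a compact quantum group. Pairs in the same $\Aut(G)$-orbit clearly give isomorphic ones. Conversely, put $\Omega=\Omega_{F,c}$ and $\Omega'=\Omega_{F',c'}$, and let $\vartheta\colon(M,\Delta_\Omega)\to(M,\Delta_{\Omega'})$ be an isomorphism. By \cite[Theorem 1.3]{CIOS}, every automorphism of $M$ has the form
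\[
\vartheta(u_g)=\omega(g)\,w\,u_{\eta(g)}\,w^*,
\]
where $\omega$ is a character, $w\in\sU(M)$ and $\eta\in\Aut(G)$. Consider the unitary
\[
y=(w\otimes w)^*(\vartheta\otimes\vartheta)(\Omega)^*\,\Omega'\,\Delta_G(w).
\]
The identity $\Delta_{\Omega'}\circ\vartheta=(\vartheta\otimes\vartheta)\circ\Delta_\Omega$ gives
\[
y\,(u_{\eta(g)}\otimes u_{\eta(g)})\,y^*=\omega(g)\,u_{\eta(g)}\otimes u_{\eta(g)}\qquad\text{for all }g\in G.
\]
So the absolute values of the Fourier coefficients of $y$ are invariant under diagonal conjugation by $G$. As $G$ is ICC, $y$ is a scalar and $\omega=1$.

Let $\theta_\eta$ be the automorphism $u_g\mapsto u_{\eta(g)}$ of $M$. The definition of $y$ now reads
\[
\Omega'=y\,(w\otimes w)\,(\theta_\eta\otimes\theta_\eta)(\Omega)\,\Delta_G(w)^*.
\]
The scalar $y$ can be absorbed into $w$. Hence $\Omega'$ is cohomologous to $(\theta_\eta\otimes\theta_\eta)(\Omega)$, which is the cocycle of the pair $\eta\cdot(F,c)$. By Proposition \ref{twists}, $(F',c')$ is conjugate in $G$ to $\eta\cdot(F,c)$. \qed

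\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{criterion}]
By Theorem \ref{main}, the isomorphism classes of compact quantum group structures on $\LL(G)$ correspond bijectively to the $\Aut(G)$-orbits of pairs of central type. The trivial pair is an orbit by itself, which gives the first assertion.

The set of pairs is countable. If $A$ has an element of prime order $p$, then $G$ contains $(\ZZ/p\ZZ)^{2k}$ for every $k$, because $I$ is infinite. These subgroups are of central type and have distinct orders, so there are infinitely many orbits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(a) By \cite[Theorem 1.4]{CIOS}, for all large $k$ the group $B=H/R_k$ is hyperbolic and ICC, and $G=H/[R_k,R_k]$ belongs to $\WR(\ZZ,B\acts I)$ for a transitive action with finite stabilizers. As a quotient of $H$, the group $G$ has property (T). In particular $G\not\cong\ZZ$, so $B$ is nontrivial. Thus Theorem \ref{main} applies to $G$. By Lemma \ref{torsionfree}, $G$ is torsion-free, and Corollary \ref{criterion} finishes the proof.

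(b) Apply Corollary \ref{criterion} to the groups given by Proposition \ref{continuum}.
\end{proof}

\end{document}
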